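\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{booktabs,tabularx}
\usepackage{times}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{property}{Property}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}

\newcommand{\cnt}[1]{\mathsf{count}(#1)}
\newcommand{\mcsplus}{\mathrm{MCS}^{+}}

\begin{document}

\title{Two Forcing Rules for MCS Partial Search Order\\ on Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The partial search order problem (PSOP) of maximum cardinality search (MCS) asks whether MCS can visit the vertices of a graph in an order that extends a prescribed partial order. Rong, Yang, and Li [MFCS 2023] solved it on chordal graphs with $n$ vertices in $O(n^4)$ time, by dynamic programming over a recursive decomposition of the clique graph. We give a short proof of their theorem that works with vertices and separators only. We close the partial order under two forcing rules. If the closure has a cycle, there is no solution. Otherwise, a single run of MCS finds one, with ties broken by any linear extension of the closure. The only result about chordal graphs that we import is that MCS produces the reverse of a perfect elimination ordering. The resulting algorithm runs in $O(n^3)$ time.
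\end{abstract}

\section{Introduction}

A graph search paradigm seldom determines a unique ordering of the vertices, because several vertices may be eligible at the same step. Maximum cardinality search (MCS) is a typical example. Tarjan and Yannakakis~\cite{TY84} introduced it to recognize chordal graphs, and it has since been used to list minimal separators~\cite{KM98} and to bound treewidth from below~\cite{Lucena03}. A natural question is what can be achieved by breaking the ties well. The end-vertex problem of Corneil, K\"ohler, and Lanlignel~\cite{CKL10} asks whether a given vertex can come last. The $\mathcal{F}$-tree recognition problem of Beisegel et al.~\cite{BDK21} asks whether a given spanning tree can be obtained by joining each vertex, except the first, to its earliest neighbor. For MCS, both problems are NP-hard on weakly chordal graphs and polynomial-time solvable on chordal graphs~\cite{BDK21,RCWW22}.

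Scheffler~\cite{Scheffler22,Scheffler25} unified the two questions in the partial search order problem (PSOP), in which the search has to obey an arbitrary partial order. He solved it for MCS on split graphs, and the case of chordal graphs remained open until Rong, Yang, and Li~\cite{RYL23} gave an $O(n^4)$-time algorithm. Their proof starts from the correspondence between MCS and Prim's algorithm on the weighted clique graph~\cite{BP93,RCWW22}. It decomposes the clique graph into layer structures and establishes eight properties of these. It then combines partial solutions by a dynamic program, which calls Scheffler's algorithm for generic search. We know of no other proof, and $O(n^4)$ is still the bound quoted in the recent work of Krowiorz and Scheffler~\cite{KS26}.

We prove the theorem without clique graphs or dynamic programming. A constraint ``$x$ before $y$'' forces certain neighbors of $x$ to precede $y$, and certain neighbors of $y$ to follow $x$. Both sets of neighbors are read off from $x$-$y$ separators. Once all forced constraints have been added, a search could first violate a constraint only by breaking a tie the wrong way, and this is easy to avoid. The problem thus becomes an acyclicity test, and the running time drops to $O(n^3)$.

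Several ingredients come from earlier work. Propagating constraints and then running one search with a tie-breaking order is the plan of Scheffler's algorithm for lexicographic breadth-first search on chordal bipartite graphs~\cite{Scheffler22}. Minimum separators closest to a vertex, together with tie-breaking, underlie the MCS end-vertex algorithm of Rong, Cao, Wang, and Wang~\cite{RCWW22}. For adjacent vertices, our second rule is a variant of Meek's first orientation rule~\cite{Meek95}. The lemmas of Section~\ref{sec-pre} are known in substance and are credited there. What is new, to our knowledge, is the closure of Section~\ref{sec-closure} and the fact that it characterizes the Yes-instances.

\section{Preliminaries}
\label{sec-pre}

This section fixes notation and collects three facts about MCS.

\subsection{Graphs}

All graphs are finite, simple, and undirected. A graph is \emph{chordal} if it has no induced cycle on four or more vertices. We write $N(v)$ for the set of neighbors of a vertex $v$. For a vertex set $D$, we write $N(D)$ for the set of vertices outside $D$ that have a neighbor in $D$. Connected components are identified with their vertex sets.

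Let $x$ and $y$ be distinct nonadjacent vertices of $G$. An \emph{$x$-$y$ separator} is a set $Z\subseteq V(G)\setminus\{x,y\}$ such that $x$ and $y$ lie in different components of $G-Z$. These two components are the \emph{$x$-side} and the \emph{$y$-side} of $Z$. The separator is \emph{minimal} if no proper subset of it is an $x$-$y$ separator. In any graph, a minimal $x$-$y$ separator $Z$ satisfies the following.
\begin{enumerate}
\item[(S1)] Every $u\in Z$ is an inner vertex of an induced $x$-$y$ path. Indeed, take a shortest $x$-$y$ path avoiding $Z\setminus\{u\}$.
\item[(S2)] $Z$ is a minimal $x'$-$y'$ separator for all $x'$ in its $x$-side and $y'$ in its $y$-side. Indeed, deleting a subset of $Z$ leaves $x'$ connected to $x$, and $y'$ connected to $y$.
\end{enumerate}

\subsection{The Partial Search Order Problem}

For an ordering $\sigma$ of $V(G)$, we write $x<_\sigma y$ if $x$ strictly precedes $y$, and we let
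\[
N^-_\sigma(v)=\{u\in N(v) : u<_\sigma v\}.
\]
The ordering $\sigma$ \emph{extends} a binary relation $R$ on $V(G)$ if $x<_\sigma y$ for all $(x,y)\in R$ with $x\neq y$. We consider the following problem.

\begin{center}
\small
\begin{tabularx}{0.95\textwidth}{lX}
\toprule
\multicolumn{2}{l}{PSOP-MCS}\\
\midrule
\textbf{Given:} & A graph $G$ and a partial order $R$ on $V(G)$.\\
\textbf{Question:} & Does some MCS ordering of $G$ extend $R$?\\
\bottomrule
\end{tabularx}
\end{center}

The graph is customarily assumed to be connected, but we do not need this assumption.

\subsection{Maximum Cardinality Search}

MCS visits the vertices one at a time. At any moment, $\cnt{v}$ denotes the number of visited neighbors of $v$. Each step selects an unvisited vertex of maximum count and visits it. An \emph{MCS ordering} is an order of visits that can arise in this way. Given an ordering $\tau$ of $V(G)$, we denote by $\mcsplus(\tau)$ the MCS ordering obtained by resolving every tie, including the tie at the first step, in favor of the vertex that is earliest in $\tau$.

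The following classical result is the only one on chordal graphs or MCS that we use without proof.

\begin{lemma}[\cite{TY84}]
\label{lem-peo}
If $\sigma$ is an MCS ordering of a chordal graph, then $N^-_\sigma(v)$ is a clique for every vertex $v$.
\end{lemma}

It has two standard consequences, which reflect the convexity properties of elimination orderings (see~\cite{FJ86}).

\begin{lemma}
\label{lem-convex}
Let $\sigma$ be an MCS ordering of a chordal graph $G$.
\begin{enumerate}
\item[(i)] Every vertex of a minimal $x$-$y$ separator precedes the later of $x$ and $y$.
\item[(ii)] Let $D$ induce a connected subgraph, and let $v$ be the first vertex of $D$. If all vertices of $N(D)$ precede $v$, then $N^-_\sigma(v)=N(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An inner vertex of an induced path has two nonadjacent neighbors on the path. By Lemma~\ref{lem-peo}, the last visited vertex of an induced path is therefore one of its ends. Together with (S1), this gives (i).

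In (ii), the choice of $v$ gives $N^-_\sigma(v)\subseteq N(D)$. Conversely, let $u\in N(D)$, and take a shortest $u$-$v$ path within $D\cup\{u\}$. It is induced, and any inner vertex of it would come after both ends. Hence it is a single edge, and $u\in N^-_\sigma(v)$.
\end{proof}

The next lemma holds in every graph. The idea goes back to Lucena's lower bound on treewidth~\cite{Lucena03}.

\begin{lemma}
\label{lem-count}
Let $Z$ be an $x$-$v$ separator. If MCS selects $x$ while $v$ is unvisited, then $\cnt{v}\leq |Z|$ at that moment.
\end{lemma}

\begin{proof}
Up to that moment, let $\alpha$ and $\beta$ be the largest counts of unvisited vertices in the $x$-side and the $v$-side of $Z$, respectively. Let $\mu=\min\{\alpha,\beta\}$, which is initially $0$.

Visiting a vertex of $Z$ increases $\mu$ by at most one. A vertex of the $x$-side can be selected only when $\mu=\beta$, and visiting it does not change $\beta$, so $\mu$ does not increase. The $v$-side is symmetric, and all other visits change neither $\alpha$ nor $\beta$. Thus $\mu\leq |Z|$ throughout. When $x$ is selected, $\cnt{v}\leq\beta=\mu$.
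\end{proof}

\section{Forcing Closures of Partial Orders}
\label{sec-closure}

In this section, $G$ is a chordal graph and $R$ is a partial order on $V(G)$. For every ordered pair $(x,y)$ of distinct nonadjacent vertices, fix two separators:
\begin{itemize}
\item $T(x,y)$ is a minimal $x$-$y$ separator contained in $N(x)$. One exists because $N(x)$ is an $x$-$y$ separator.
\item $Z(x,y)$ is an $x$-$y$ separator of minimum size and, subject to this, with a $y$-side of minimum size.
\end{itemize}
For adjacent $x$ and $y$, let $T(x,y)=\emptyset$ and $Z(x,y)=N(x)\cup\{x\}$.

\begin{definition}[Forcing Closure]
\label{def-closure}
The forcing closure $R^*$ is the smallest relation that contains every $(x,y)\in R$ with $x\neq y$ and obeys the following rules.
\begin{enumerate}
\item[(F1)] If $(x,y)\in R^*$ and $u\in T(x,y)$, then $(u,y)\in R^*$.
\item[(F2)] If $(x,y)\in R^*$ and $w\in N(y)\setminus Z(x,y)$, then $(x,w)\in R^*$.
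\end{enumerate}
\end{definition}

Both rules produce only pairs of distinct vertices. We do not take a transitive closure.

As an illustration, take an edge $qr$ and three further vertices $p$, $s$, $c$, each adjacent to $q$ and $r$. Attach a leaf $a$ to $p$ and a leaf $b$ to $s$, and let $R$ require $a$ and $b$ to precede $c$. Since $Z(a,c)=Z(a,q)=Z(a,s)=\{p\}$, rule (F2) leads from $(a,c)$ to $(a,q)$, then to $(a,s)$, and then to $(a,b)$. Symmetrically, it leads from $(b,c)$ to $(b,a)$. By the following property, no MCS ordering extends $R$.

\begin{property}
\label{ppt-sound}
Every MCS ordering of $G$ that extends $R$ also extends $R^*$.
\end{property}

\begin{proof}
It suffices to show that, for every MCS ordering $\sigma$, the relation $<_\sigma$ obeys both rules. For (F1), this is Lemma~\ref{lem-convex}~(i). Suppose that (F2) fails, so that
\[
w<_\sigma x<_\sigma y \quad\text{for some } w\in N(y)\setminus Z, \quad\text{where } Z=Z(x,y).
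\]

\begin{description}
\item[Case 1:] $x$ and $y$ are adjacent.

Then $w$ and $x$ are nonadjacent vertices of $N^-_\sigma(y)$, contrary to Lemma~\ref{lem-peo}.

\item[Case 2:] $x$ and $y$ are nonadjacent.

Let $B$ be the $y$-side of $Z$. Then $w\in B$, so $Z$ is a minimal $x$-$w$ separator by (S2). By Lemma~\ref{lem-convex}~(i), all of $Z$ precedes $x$.

Delete the vertices that precede $x$, and let $D$ be the component of $y$ in the remaining graph. As $Z$ and $w$ have been deleted, $D\subseteq B\setminus\{w\}$, and in particular $x\notin D$. All vertices of $N(D)$, the neighborhood in $G$, precede $x$. Hence $N(D)$ is an $x$-$y$ separator whose $y$-side $D$ is smaller than $B$. By the choice of $Z$, we have $|N(D)|>|Z|$.

The first vertex $v$ of $D$ comes after $x$. By Lemma~\ref{lem-convex}~(ii), it is adjacent to all of $N(D)$, so $\cnt{v}>|Z|$ when $x$ is selected. Since $v\in B$, this contradicts Lemma~\ref{lem-count}.\qedhere
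\end{description}
\end{proof}

Conversely, the two rules leave nothing to do except to break ties consistently.

\begin{property}
\label{ppt-complete}
If an ordering $\tau$ of $V(G)$ extends $R^*$, then so does $\mcsplus(\tau)$.
\end{property}

\begin{proof}
Let $\sigma=\mcsplus(\tau)$, and call a pair $(x,y)\in R^*$ \emph{violated} if $y<_\sigma x$. Suppose that there is a violated pair. Choose one with $y$ earliest in $\sigma$ and, subject to this, with $x$ earliest in $\sigma$. Then
\begin{equation}
\label{eq-inside}
N^-_\sigma(y)\subseteq Z(x,y),
\end{equation}
because for $w\in N^-_\sigma(y)\setminus Z(x,y)$, rule (F2) would give a violated pair $(x,w)$ with $w<_\sigma y$.

Consider the moment when $y$ is selected. The vertex $x$ is unvisited and $x<_\tau y$. So we reach a contradiction once we show that $\cnt{x}\geq\cnt{y}$.

\begin{description}
\item[Case 1:] $x$ and $y$ are adjacent.

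By~\eqref{eq-inside}, every visited neighbor of $y$ is a neighbor of $x$.

\item[Case 2:] $x$ and $y$ are nonadjacent.

Let $u\in T(x,y)$. We have $(u,y)\in R^*$ by (F1), and $u<_\sigma x$ by Lemma~\ref{lem-convex}~(i). By the choice of $x$, the pair $(u,y)$ is not violated, so $u$ has been visited. Thus $T(x,y)$ consists of visited neighbors of $x$. As $Z(x,y)$ has minimum size,~\eqref{eq-inside} yields
\[
\cnt{x}\geq |T(x,y)|\geq |Z(x,y)|\geq |N^-_\sigma(y)|=\cnt{y}.
\]
\end{description}
In both cases the search would have preferred $x$ to $y$.
\end{proof}

\section{A Tie-Breaking Algorithm for the PSOP}

The two properties characterize the Yes-instances, and it remains to compute the closure.

\begin{theorem}
\label{thm-main}
Let $G$ be a chordal graph with $n$ vertices, and let $R$ be a partial order on $V(G)$. Some MCS ordering of $G$ extends $R$ if and only if the digraph $(V(G),R^*)$ is acyclic. One can decide this, and find such an ordering if it exists, in $O(n^3)$ time. In particular, PSOP-MCS can be solved in polynomial time on chordal graphs.
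\end{theorem}

\begin{proof}
If an MCS ordering extends $R$, then it extends $R^*$ by Property~\ref{ppt-sound}, so the digraph is acyclic. If the digraph is acyclic, let $\tau$ be a topological ordering of it. By Property~\ref{ppt-complete}, $\mcsplus(\tau)$ extends $R^*$ and hence $R$.

To find the separators, we use a well-known fact (see~\cite{BP93,KM98}).

\begin{claim}
\label{claim-list}
Let $\rho$ be any MCS ordering of $G$. Every minimal $x$-$y$ separator $Z$ equals $N^-_\rho(v)$ for some vertex $v$.
\end{claim}

\noindent\textit{Proof of Claim~\ref{claim-list}.}
Let $u$ and $v$ be the first vertices of the two sides of $Z$, named so that $u<_\rho v$, and let $D$ be the side containing $v$. The subset $N(D)$ of $Z$ separates $x$ from $y$, so $N(D)=Z$. By (S2) and Lemma~\ref{lem-convex}~(i), all of $Z$ precedes $v$. Lemma~\ref{lem-convex}~(ii) now gives $N^-_\rho(v)=Z$, as claimed.

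\medskip
The algorithm has four steps, and works with an adjacency matrix.

\begin{description}
\item[Step 1] Compute an MCS ordering $\rho$ and list the $n$ sets $N^-_\rho(v)$. For each listed set $Z$, compute the components of $G-Z$ and their sizes. For each $x\notin Z$, record the component of $x$ and whether $Z\subseteq N(x)$. This takes $O(n^2)$ time per set.

\item[Step 2] For each ordered pair $(x,y)$ of distinct nonadjacent vertices, scan the list for $x$-$y$ separators. Let $T(x,y)$ be a smallest one among those contained in $N(x)$. Let $Z(x,y)$ be a smallest one overall, with ties resolved in favor of a smaller $y$-side. By Claim~\ref{claim-list}, all minimal $x$-$y$ separators are listed, so these choices exist and meet the requirements of Section~\ref{sec-closure}. This takes $O(n)$ time per pair.

\item[Step 3] Compute $R^*$, keeping an $n\times n$ table of the pairs found so far and a queue of those not yet processed. Each rule has a single pair as its premise, so each pair is processed at most once, in $O(n)$ time.

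\item[Step 4] If $(V(G),R^*)$ has a cycle, report a No-instance. Otherwise, compute a topological ordering $\tau$ and return $\mcsplus(\tau)$. This takes $O(n^2)$ time.
\end{description}

The total running time is $O(n^3)$.
\end{proof}

\section{Conclusion}

We have reproved the theorem of Rong, Yang, and Li~\cite{RYL23} by showing that, on a chordal graph, a cycle in the forcing closure is the only obstacle to extending a partial order to an MCS ordering. The proof covers disconnected graphs without change. The algorithm returns a solution without backtracking, and for a No-instance the derivation of a cycle explains why none exists.

The better running time carries over to problems that reduce to the PSOP. For example, the $O(n^4)$ bound of~\cite{KS26} for recognizing rooted generalized MCS trees of chordal graphs becomes $O(n^3)$. On split graphs, PSOP-MCS can be solved in time linear in the sizes of $G$ and $R$~\cite{Scheffler22}. We leave open whether the same is possible on all chordal graphs. Such an algorithm would have to avoid writing down $R^*$, which can have quadratic size even when $G$ and $R$ are sparse.

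\end{document}
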